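\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\req}[1]{Eq.\,(\ref{#1})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A Supermartingale Proof of the Small Mass Limit]{A Supermartingale Proof of the Small Mass Limit on a Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Birrell, Hottovy, Volpe and Wehr on the small mass limit of a Langevin equation on a compact Riemannian manifold. A single nonnegative supermartingale controls both the error and the velocity, so no preliminary momentum estimates are needed. The argument gives the uniform rate $\sqrt{m\log(1/m)}$ in every $L^q$, which improves the original rate and is in general optimal.
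\end{abstract}
\maketitle

\section{Introduction}

A small particle in a viscous medium forgets its velocity long before it has moved appreciably, and so its position is well described by a first order stochastic differential equation (SDE). If the particle is confined to a curved surface, or if the damping varies from place to place, this equation contains a \emph{noise-induced drift} that one misses by setting the mass $m$ equal to zero. Birrell, Hottovy, Volpe and Wehr \cite[Theorem 7.1]{BHVW} identified the limit on a compact Riemannian manifold and proved convergence in every $L^q$, uniformly on bounded time intervals, with any order below $1/2$. Our purpose is to give a short proof of their theorem.

We first describe the idea informally. The rescaled velocity $y=\sqrt m\,v$ is of order one and relaxes on the time scale $m$. If we correct the position by a suitable quadratic polynomial in $y$, subtract the limiting process, and divide by $\sqrt m$, we obtain a process $z$ whose drift and noise coefficients are bounded by $C(1+\|z\|+\|y\|^3)$. The natural next step would be to estimate the moments of $y$. Instead, we apply It\^o's formula to
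\begin{align}\label{V_intro}
V=1+\|z\|^r+m\,e^{a\|y\|^2},
\end{align}
with $r$ large and $a>0$ small. The weight $m$ cancels the factor $1/m$ in the damping. For large $y$, the last term therefore has a negative drift of size $\|y\|^2e^{a\|y\|^2}$, which outweighs every power of $y$ produced by the middle term. Hence the drift of $V$ is at most $CV$, and $V$ stays of order one on bounded time intervals. This says at once that $z$ is of order one and that $\|y\|^2$ is at most of order $\log(1/m)$.

For the early history of the small mass limit, see \cite{Nelson}. State-dependent matrix damping in Euclidean space was treated in \cite{HMVW}, where the drift is expressed through a Lyapunov equation. The proof in \cite{BHVW} rests on three momentum estimates: a maximal bound, obtained by variation of constants and a partition of the time interval; a fixed-time bound, obtained by induction on the exponent; and a bound on integrals against products of momenta. These are fed into an argument using the Burkholder--Davis--Gundy and Gronwall inequalities. The extension to Hamiltonian systems on $\R^n$ in \cite{BW} follows the same plan. Blassel \cite{Blassel} recently gave a direct derivation of the limit from a hypocoercivity estimate. It requires a gradient force, the fluctuation-dissipation relation and an absolutely continuous initial law, and its error bound has the supremum over time outside the expectation, so it does not give the theorem considered here.

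The devices we use are individually well known. Correcting a function by terms in the fast variable is the perturbed test function method \cite{PSV,Kushner84}, and Lyapunov functions were perturbed in this way in \cite{BP}. The method is applied to overdamped limits in \cite{RXZ,CD}. The closest work is that of Li, Xie, Yang and Zhang \cite{LXYZ}, which contains the Euclidean form of both correctors in our Lemma \ref{corrector_lemma} and splits the normalized error into a slow part and a velocity term. Their aim is a central limit theorem; they estimate the velocity moments separately and take the fixed-time convergence rate as known. Bounding a path by stopping a Lyapunov function is classical \cite{Kushner67}; see \cite{HHM} for related uniform perturbation estimates. Functions growing like $e^{ay^2}$ also underlie the logarithmic maximal inequality for the Ornstein--Uhlenbeck process \cite{GP}.

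Our contribution is to place the error and the velocity in the single function \req{V_intro}. One pointwise inequality for its drift then replaces all three momentum estimates, together with the Burkholder--Davis--Gundy and Gronwall steps. Beyond basic It\^o calculus, we use only Whitney's theorem that a compact smooth manifold embeds smoothly in some $\R^l$. No result of \cite{BHVW} is assumed.

\subsection{Summary of the Main Result}

Let $(M,g)$ be a compact, connected Riemannian manifold of dimension $n$ without boundary, and let $\pi:F_O(M)\to M$ be its orthogonal frame bundle. We regard a frame $u$ as an isometry $\R^n\to T_{\pi(u)}M$ and write $H_v(u)$ for the horizontal lift of $uv$. For a non-random initial condition $(u_0,v_0)\in F_O(M)\times\R^n$, consider
\begin{align}
du^m_t&=H_{v^m_t}(u^m_t)\,dt,\label{SDE_u}\\
m\,dv^m_t&=\big(F(u^m_t)-\gamma(u^m_t)v^m_t\big)\,dt+\sigma(u^m_t)\,dW_t,\label{SDE_v}
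\end{align}
where $W$ is a Wiener process in $\R^k$. The force $F$, damping $\gamma$ and noise coefficient $\sigma$ are smooth, and the symmetric part of $\gamma$ is uniformly positive definite. The limiting equation is
\begin{align}\label{limit_SDE}
du_t=H_{(\gamma^{-1}F)(u_t)}(u_t)\,dt+S(u_t)\,dt+H_{(\gamma^{-1}\sigma)(u_t)}(u_t)\circ dW_t,
\end{align}
with the same $u_0$ and $W$. Here $S$ is the noise-induced drift of \cite{BHVW}, written out in \req{S_def}.

Let $d$ be the distance induced by any Riemannian metric on the component of $F_O(M)$ containing $u_0$. Theorem \ref{main_theorem} states that, for all $T>0$ and $q>0$,
\begin{align*}
E\Big[\sup_{t\in[0,T]}d(u^m_t,u_t)^q\Big]=O\big((m\log(1/m))^{q/2}\big)\quad\text{as }m\to0.
\end{align*}
In particular, the left side is $O(m^\kappa)$ for every $0<\kappa<q/2$, which is the theorem of \cite{BHVW}.

\section{The Langevin Equation on the Frame Bundle}

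Let $Q$ be the component of $F_O(M)$ containing $u_0$; it is a compact manifold without boundary. We write $H_v=v^\nu H_\nu$, where $H_1,\dots,H_n$ are smooth vector fields on $Q$. Indices refer to the standard bases of $\R^n$ and $\R^k$, and repeated indices are summed. Juxtaposition of vector fields means composition of differential operators, and $X[h]$ or $Xh$ is the derivative of a function $h$ along $X$. Norms are Euclidean, with the inner product $\langle A,B\rangle=\tr(A^TB)$ on matrices.

\begin{assumption}\label{assump}
The functions $F:Q\to\R^n$, $\gamma:Q\to\R^{n\times n}$ and $\sigma:Q\to\R^{n\times k}$ are smooth, and there is a $\gamma_1>0$ such that $y\cdot\gamma(u)y\geq\gamma_1\|y\|^2$ for all $u\in Q$ and $y\in\R^n$.
\end{assumption}

This covers the setting of \cite{BHVW}, where $F(u)=u^{-1}F(\pi(u))$ and $\gamma(u)=u^{-1}\gamma(\pi(u))u$ come from fields on $M$. The matrix $\gamma$ need not be symmetric, and $\Sigma=\sigma\sigma^T$ may be degenerate.

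An SDE with smooth coefficients has a unique solution up to its explosion time \cite[Chapter 1]{Hsu}. Neither of our systems explodes, since $Q$ is compact and the coefficients of \req{SDE_v} grow at most linearly in $v$, uniformly in $u$.

\subsection{The Rescaled Velocity}

Set $\epsilon=\sqrt m$ and $y_t=\epsilon v^m_t$. For smooth $\phi$ on $Q\times\R^n$, It\^o's formula reads
\begin{align}\label{Ito}
d\phi(u^m_t,y_t)=(\epsilon^{-2}\cA+\epsilon^{-1}\cB)\phi\,dt+\epsilon^{-1}\sigma_\alpha\cdot\nabla_y\phi\,dW^\alpha_t,
\end{align}
where $\sigma_\alpha$ are the columns of $\sigma$, the right side is evaluated at $(u^m_t,y_t)$, and
\begin{align*}
\cA=-(\gamma y)\cdot\nabla_y+\tfrac12\Sigma^{\mu\nu}\partial_{y^\mu}\partial_{y^\nu},\qquad
\cB=y^\nu H_\nu+F\cdot\nabla_y.
\end{align*}

\subsection{The Noise-Induced Drift}

At each point of $Q$, consider the following operator on $\R^{n\times n}$ and its adjoint:
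\begin{align*}
\Lambda A=\gamma A+A\gamma^T,\qquad \Lambda^*A=\gamma^TA+A\gamma.
\end{align*}
Applying Assumption \ref{assump} to the columns and rows of $A$ gives $\langle A,\Lambda A\rangle\geq2\gamma_1\|A\|^2$. Thus $\Lambda$ and $\Lambda^*$, like $\gamma$, are invertible, and their inverses are smooth on $Q$ by Cramer's rule. Let $J=\Lambda^{-1}\Sigma$. It is symmetric, because $\Lambda (J^T)=\Sigma$ as well. Define
\begin{align*}
X_\nu=(\gamma^{-1})^\xi_\nu H_\xi,\qquad Y_\alpha=\sigma^\nu_\alpha X_\nu,\qquad D=\gamma^{-1}J\gamma^T-J.
\end{align*}
In this notation, the vector field $S=S^h+S^v$ of \cite[Section 6]{BHVW} is given by
\begin{align}\label{S_def}
-2S=\sum_\alpha Y_\alpha[\sigma^\nu_\alpha]X_\nu+D^{\eta\nu}H_\eta[(\gamma^{-1})^\xi_\nu]H_\xi+(\gamma^{-1}J)^{\eta\xi}[H_\eta,H_\xi].
\end{align}
The first two terms make up $-2S^h$ and the last is $-2S^v$.

\section{Calculation of the Limiting Generator}

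We now show that a function of $u_t$ and a slightly corrected function of $u^m_t$ satisfy nearly the same equation. Both involve the operator
\begin{align*}
\cL=F^\nu X_\nu+J^{\eta\nu}H_\eta X_\nu.
\end{align*}
The first lemma is the conversion to It\^o form that appears in \cite[Section 6]{BHVW}.

\begin{lemma}\label{generator_lemma}
For $f\in C^\infty(Q)$, the solution of \req{limit_SDE} satisfies
\begin{align}\label{limit_Ito}
df(u_t)=\cL f(u_t)\,dt+Y_\alpha f(u_t)\,dW^\alpha_t.
\end{align}
\end{lemma}
\begin{proof}
\req{limit_SDE} has drift field $F^\nu X_\nu+S$ and Stratonovich noise fields $Y_\alpha$, so we must show that $2S+\sum_\alpha Y_\alpha^2=2J^{\eta\nu}H_\eta X_\nu$.

Since $D(\gamma^{-1})^T=\gamma^{-1}J-(\gamma^{-1}J)^T$, the last term of \req{S_def} equals $D^{\eta\nu}(\gamma^{-1})^\xi_\nu H_\eta H_\xi$. The product rule now gives
\begin{align*}
-2S&=\sum_\alpha Y_\alpha[\sigma^\nu_\alpha]X_\nu+D^{\eta\nu}H_\eta X_\nu,\\
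\sum_\alpha Y_\alpha^2&=\sum_\alpha Y_\alpha[\sigma^\nu_\alpha]X_\nu+(\gamma^{-1}\Sigma)^{\eta\nu}H_\eta X_\nu.
\end{align*}
Subtract, and note that $\Sigma=\gamma J+J\gamma^T$ implies $\gamma^{-1}\Sigma-D=2J$.
\end{proof}

\begin{lemma}\label{corrector_lemma}
For $f\in C^\infty(Q)$ there are smooth functions $f_1(u,y)$ and $f_2(u,y)$, linear and quadratic in $y$ respectively and independent of $\epsilon$, such that $f^\epsilon=f+\epsilon f_1+\epsilon^2f_2$ satisfies
\begin{align}\label{corrected_Ito}
df^\epsilon(u^m_t,y_t)=(\cL f+\epsilon\,\cB f_2)\,dt+(Y_\alpha f+\epsilon\,\sigma_\alpha\cdot\nabla_yf_2)\,dW^\alpha_t,
\end{align}
with the right side evaluated at $(u^m_t,y_t)$.
\end{lemma}
\begin{proof}
Define the matrices $K_{\eta\nu}=H_\eta X_\nu f$ and $R=(\Lambda^*)^{-1}K$, and set
\begin{align*}
f_1=y^\nu X_\nu f,\qquad f_2=y\cdot Ry.
\end{align*}
Then $\cA f=0$ and $\cA f_1=-y^\nu H_\nu f=-\cB f$, so the singular $dt$ terms in \req{Ito} cancel. The terms of order one are
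\begin{align*}
\cB f_1&=y\cdot Ky+F^\nu X_\nu f,\\
\cA f_2&=-y\cdot(\Lambda^*R)y+\langle\Sigma,R\rangle=-y\cdot Ky+\langle J,K\rangle,
\end{align*}
where we used $\langle\Lambda J,R\rangle=\langle J,\Lambda^*R\rangle$. Their sum is $\cL f$, and the only remaining $dt$ term is $\epsilon\,\cB f_2$. For the noise, $\nabla_yf=0$ and $\sigma_\alpha\cdot\nabla_yf_1=Y_\alpha f$.
\end{proof}

\section{Convergence in the Zero Mass Limit}

Fix $T>0$ and a Riemannian metric on $Q$, with distance $d$, and let $0<m\leq1/2$. The letters $C,C_1,C_2,C_3$ denote non-random positive constants independent of $m$ and $t$; the value of $C$ may change from line to line. By compactness, every smooth function on $Q$ is bounded and is Lipschitz with respect to $d$. As in \cite[Section 7]{BHVW}, we also need the following standard converse.

\begin{lemma}\label{embedding_lemma}
There is a smooth map $f:Q\to\R^l$ such that $d(u,u')\leq C\|f(u)-f(u')\|$ for all $u,u'\in Q$.
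\end{lemma}
\begin{proof}
Let $f$ be a smooth embedding. Near any point, some $\dim Q$ of its components form a chart. On a small coordinate ball the inequality follows by joining $u$ to $u'$ with a coordinate segment. Finitely many such balls cover $Q$, so the inequality holds on an open neighborhood of the diagonal of $Q\times Q$. On the compact complement of this neighborhood, $d$ is bounded and $\|f(u)-f(u')\|$ is bounded away from zero.
\end{proof}

Fix this $f$, apply Lemma \ref{corrector_lemma} to each of its components, and define the normalized error
\begin{align*}
z_t=\epsilon^{-1}\big(f^\epsilon(u^m_t,y_t)-f(u_t)\big).
\end{align*}
Since $f(u^m_t)-f(u_t)=\epsilon(z_t-f_1-\epsilon f_2)$, Lemma \ref{embedding_lemma} gives
\begin{align}\label{d_bound}
d(u^m_t,u_t)\leq C\epsilon\big(\|z_t\|+\|y_t\|+\epsilon\|y_t\|^2\big).
\end{align}
The next proposition is the only probabilistic estimate in the proof.

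\begin{proposition}\label{V_prop}
Fix $r>2$, and fix $a>0$ so small that $4a\Sigma\leq\gamma_1I$ on $Q$. Then
\begin{align*}
V_t=1+\|z_t\|^r+m\,e^{a\|y_t\|^2}
\end{align*}
satisfies $P\big(\sup_{t\in[0,T]}V_t\geq\lambda\big)\leq C/\lambda$ for all $\lambda>0$, with $C$ independent of $m$ and $\lambda$.
\end{proposition}
\begin{proof}
By the drift of a process we mean the coefficient of $dt$ in its It\^o differential. Subtract \req{limit_Ito} from \req{corrected_Ito} and divide by $\epsilon$ to write $dz_t=b_t\,dt+c_t\,dW_t$. The functions $\cL f$ and $Y_\alpha f$ are Lipschitz, while $\cB f_2$ and $\sigma_\alpha\cdot\nabla_yf_2$ are polynomials in $y$ of degree at most three with bounded coefficients. Therefore, by \req{d_bound},
\begin{align*}
\|b_t\|+\|c_t\|\leq C\big(\epsilon^{-1}d(u^m_t,u_t)+1+\|y_t\|^3\big)\leq C\big(1+\|z_t\|+\|y_t\|^3\big).
\end{align*}
Dropping the subscript $t$, we find that the drift of $\|z\|^r$ is at most
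\begin{align}\label{z_drift}
r\|z\|^{r-1}\|b\|+\tfrac{r(r-1)}2\|z\|^{r-2}\|c\|^2\leq C_1\big(1+\|z\|^r+\|y\|^{3r}\big).
\end{align}
By \req{Ito}, the drift of $m\,e^{a\|y\|^2}$ is $(\cA+\epsilon\cB)e^{a\|y\|^2}$, which equals
\begin{align}\label{y_drift}
&a\big(-2y\cdot\gamma y+2a\,y\cdot\Sigma y+2\epsilon F\cdot y+\tr\Sigma\big)e^{a\|y\|^2}\\
&\qquad\leq a\big(C_2-\gamma_1\|y\|^2\big)e^{a\|y\|^2}.\notag
\end{align}
Here we used Assumption \ref{assump}, together with $2a\,y\cdot\Sigma y\leq\frac{\gamma_1}2\|y\|^2$ and $2\epsilon F\cdot y\leq\frac{\gamma_1}2\|y\|^2+\frac2{\gamma_1}\|F\|^2$.

The continuous function
\begin{align*}
s\mapsto C_1s^{3r}+a(C_2-\gamma_1s^2)e^{as^2}
\end{align*}
does not depend on $m$ and tends to $-\infty$ as $s\to\infty$, so it is bounded above on $[0,\infty)$. Adding \req{z_drift} and \req{y_drift}, we conclude that the drift of $V_t$ is at most $C_3V_t$. Hence $e^{-C_3t}V_t$ has nonpositive drift.

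Let $\tau=\inf\{t\geq0:V_t\geq\lambda\}$. Before time $\tau$, both $y_t$ and $z_t$ are bounded by constants depending on $m$ and $\lambda$. The stochastic integral in $e^{-C_3t}V_t$, stopped at $T\wedge\tau$, therefore has a bounded integrand and mean zero. It follows that
\begin{align*}
\lambda e^{-C_3T}P(\tau\leq T)\leq E\big[e^{-C_3(T\wedge\tau)}V_{T\wedge\tau}\big]\leq V_0.
\end{align*}
Finally, $V_0\leq C$, because $y_0=\epsilon v_0$ and $z_0=(f_1+\epsilon f_2)(u_0,\epsilon v_0)$.
\end{proof}

The main result can now be read off from the definition of $V$.

\begin{theorem}\label{main_theorem}
Suppose Assumption \ref{assump} holds. Let $(u^m_t,v^m_t)$ solve \req{SDE_u}--\req{SDE_v} with initial condition $(u_0,v_0)$, and let $u_t$ solve \req{limit_SDE} with initial condition $u_0$. For every Riemannian distance $d$ on $Q$, every $T>0$ and every $q>0$, there is a constant $C$ such that
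\begin{align}\label{main_bound}
E\Big[\sup_{t\in[0,T]}d(u^m_t,u_t)^q\Big]\leq C\big(m\log(1/m)\big)^{q/2},\qquad 0<m\leq1/2.
\end{align}
In particular, the left side is $O(m^\kappa)$ as $m\to0$ for every $0<\kappa<q/2$.
\end{theorem}
\begin{proof}
Take $r=q+2$ in Proposition \ref{V_prop} and let $\rho=\sup_{t\in[0,T]}V_t^{1/r}\geq1$. Then $P(\rho\geq s)\leq Cs^{-q-2}$, and so $E[\rho^q]\leq C$. For $t\leq T$, the definition of $V_t$ gives
\begin{align*}
\|z_t\|\leq\rho,\qquad a\|y_t\|^2\leq\log(1/m)+r\log\rho.
\end{align*}
Insert these bounds into \req{d_bound}. Since $\log\rho\leq\rho\leq\rho^2$ and $\epsilon\log(1/m)$ is bounded, we obtain
\begin{align*}
\sup_{t\in[0,T]}d(u^m_t,u_t)\leq C\sqrt m\,\Big(\sqrt{\log(1/m)}+\rho\Big).
\end{align*}
Taking $q$th moments and using $\log(1/m)\geq\log2$ proves \req{main_bound}.
\end{proof}

\begin{remark}
The logarithm in \req{main_bound} cannot be improved in general. Take $M=\R/2\pi\mathbb Z$, so that $Q\cong M$, with $k=1$, $\gamma=\sigma=1$, $F=0$ and $v_0=0$. Then $u_t=u_0+W_t$ and $u^m_t=u_t-\sqrt m\,y_t$ modulo $2\pi$. Since $y$ is continuous and starts at zero,
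\begin{align*}
\sup_{t\in[0,T]}d(u^m_t,u_t)=\min\Big\{\pi,\ \sqrt m\sup_{t\in[0,T]}|y_t|\Big\}.
\end{align*}
Here $dy_t=-m^{-1}y_t\,dt+m^{-1/2}dW_t$. The variables $y_{jm}-e^{-1}y_{(j-1)m}$, $1\leq j\leq\lfloor T/m\rfloor$, are therefore independent centered Gaussians of variance $(1-e^{-2})/2$, and each is at most $2\sup_{t\in[0,T]}|y_t|$. The maximum of $N$ independent standard Gaussians exceeds $\sqrt{\log N}$ with probability tending to one. Hence, for some $c>0$ and all small $m$, the left side of \req{main_bound} is at least $c\,(m\log(1/m))^{q/2}$.
\end{remark}

\end{document}
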